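\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Acc}{\mathbf{Acc}}
\newcommand{\Part}{\mathbf{Part}}
\newcommand{\Cx}{\mathbf{Cx}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cF}{\mathcal F}
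\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\title{Hyper-universality for endofunctors of the category of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Set functor, accessible functor, full embedding, hyper-universal category, concretisable category, filter, homotopy}
\subjclass[2020]{18B15, 18A22, 18A25, 18A32}

\begin{document}

\begin{abstract}
We prove that every locally small category, concretisable or not, embeds fully into the endofunctors of the category of sets. More generally, we show that the full subcategories of $[\Set,\Set]$ are, up to equivalence, exactly the full subcategories of limits of ordinal-indexed towers of locally small categories. We then define homotopy of natural transformations by means of the path object $X\mapsto G(X\times X)$ of a functor $G$, and prove that the homotopy category of accessible endofunctors, which is itself locally small, also contains every locally small category as a full subcategory. These results answer two questions of Barto.
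\end{abstract}

\maketitle

\section{Introduction}

The Yoneda lemma represents each locally small category by set-valued functors and natural transformations. The domain of these functors, however, varies with the category being represented. The purpose of an \emph{embedding theorem} is to remove this dependence, by exhibiting one familiar category whose full subcategories include all categories of a given kind. The usual obstacle is size. A category of structured sets can contain only categories that admit a faithful functor to $\Set$, and some important categories, such as the homotopy category of spaces, admit none~\cite{Fre70}.

We shall determine what can be represented by \emph{set functors}, i.e.\ by functors $\Set\to\Set$. Our results answer the first two of the questions with which Barto concludes his study of accessible set functors~\cite[\S5]{Bar19}.
\begin{enumerate}
\item Barto asks how comprehensive the collection of all set functors is, and notes that it is unclear what the natural limitation on its full subcollections should be. We identify a limitation and prove that it is the only one (Theorem~\ref{main}). It excludes no locally small category (Corollary~\ref{every}).
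\item Barto asks whether the category of accessible set functors has a natural quotient that is \emph{hyper-universal}, i.e.\ contains every locally small category as a full subcategory, and whether such a quotient arises from some kind of homotopy of natural transformations. We give a notion of homotopy, involving nothing but the projections $X\times X\rightrightarrows X$, for which this is so (Theorem~\ref{homotopy-main}).
\end{enumerate}

We first recall the earlier embedding theorems that lead to these questions, and then describe the notion of homotopy.

\subsection{An overview of embedding theorems}\label{overview}

Throughout, a \emph{category} has a class of objects and is locally small. A \emph{metacategory} is subject to no restriction on size; set functors form a metacategory $[\Set,\Set]$.\footnote{Formally, we fix a Grothendieck universe containing an infinite set, call its elements \emph{sets}, and call its subsets \emph{classes}. Ordinals and cardinals are those of the universe. The universe serves only to let us speak of metacategories: Corollary~\ref{every} and Theorem~\ref{homotopy-main} hold, by the same constructions, in G\"odel--Bernays set theory with global choice.} We say that $\cM$ \emph{embeds fully} into $\mathcal N$ if there is a fully faithful functor $\cM\to\mathcal N$.\footnote{Injectivity on objects is often required too. In Corollary~\ref{every} and Theorem~\ref{homotopy-main} it is obtained by multiplying the set functor that represents an object $a$ by the singleton $\{a\}$.} A category is \emph{concretisable} if it admits a faithful functor to $\Set$.

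The systematic study of full embeddings is due largely to the Prague school, and is surveyed in~\cite{PT80}. One of its central results is that a very simple kind of structure suffices to represent all concretisable categories. Let $\T$ be the category whose objects are pairs $(V,\cO)$ of a set and an arbitrary family of its subsets, and whose morphisms $(V,\cO)\to(V',\cO')$ are the functions $\varphi\colon V\to V'$ such that $\varphi^{-1}S\in\cO$ for all $S\in\cO'$.

\begin{theorem*}[Hedrl\'in--Ku\v cera]
Every concretisable category embeds fully into $\T$.
\end{theorem*}

See \cite{PT80}; the formulation is that of \cite[Theorem~2.3]{Bar19}. For set functors, progress came later. Barto and Zima represented every group by the natural endomorphisms of a set functor~\cite{BZ05}, and Barto then embedded every category of algebras fully into the finitary set functors~\cite{Bar07}. The strongest previous result that we know concerns the \emph{accessible} set functors. These are the $F$ for which there is a cardinal $\kappa$ such that each element of each $FX$ lies in the image of $Fh$ for some $h\colon Y\to X$ with $|Y|<\kappa$. Up to equivalence, they form a category $\Acc$.

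\begin{theorem*}[Barto]
A category embeds fully into $\Acc$ if and only if it is concretisable.
\end{theorem*}

This is \cite[Theorem~1.1]{Bar19}. To pass beyond concretisable categories, we must therefore give something up. One possibility is to give up accessibility. A constraint remains: a natural transformation is a compatible family of restrictions to small full subcategories of $\Set$, so $[\Set,\Set]$ is the limit of a tower of categories indexed by the ordinals. Our first theorem says that nothing else constrains set functors.

\begin{theorem*}[Theorem~\ref{main}]
The following are equivalent for a metacategory $\cM$.
\begin{enumerate}
\item $\cM$ embeds fully into $[\Set,\Set]$.
\item $\cM$ embeds fully into $[K,L]$ for some categories $K$ and $L$.
\item $\cM$ embeds fully into the limit of a tower of categories.
\end{enumerate}
\end{theorem*}

\begin{corollary*}[Corollary~\ref{every}]
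Every category embeds fully into $[\Set,\Set]$.
\end{corollary*}

The difficulty is that a presheaf on a large category comprises a proper class of sets, whereas each value of a set functor is a single set. We shall store each of these sets at its own regular cardinal, where it is invisible to smaller arguments of the functor. Filters will prevent natural transformations from moving or discarding what has been stored.

\subsection{Hyper-universality and homotopy}

The other possibility is to retain accessibility, but to identify some natural transformations with one another. That this can succeed follows from two classical theorems, proved in \cite{Trn66} and \cite{Kuc71} respectively.

\begin{theorem*}[Trnkov\'a]
There exists a hyper-universal category.
\end{theorem*}

\begin{theorem*}[Ku\v cera]
For every category $K$, there are a concretisable category $C$ and a full functor $C\to K$ that is bijective on objects.
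\end{theorem*}

As Barto observes, these imply that \emph{some} quotient of $\Acc$ is hyper-universal. The congruence so obtained depends on an abstractly constructed category and on a choice of embedding, and has no meaning in terms of set functors. The problem is to find one that does.

Regard $X\times X$ as the set of paths in $X$, there being exactly one path between any two points. For each set functor $G$, the diagonal and the projections give natural maps
\[GX\longrightarrow G(X\times X)\rightrightarrows GX,\]
which exhibit $X\mapsto G(X\times X)$ as a path object for $G$. A \emph{homotopy} between two transformations $F\to G$ is a natural family $FX\to G(X\times X)$ having them as its two projections. Identifying transformations that are joined by a finite sequence of homotopies, we obtain a category $\Ho(\Acc)$.

\begin{theorem*}[Theorem~\ref{homotopy-main}]
Every category embeds fully into $\Ho(\Acc)$.
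\end{theorem*}

The proof uses the theorems of Hedrl\'in--Ku\v cera and of Ku\v cera as stated above. Everything else is proved from the definitions.

\section{Filters, networks, and full subcategories of set functors}

In this section, $\kappa$, $\lambda$, and $\nu$ denote infinite regular cardinals. We write $\Fil\,X$ for the set of proper filters on $X$. This defines a set functor, a function $h\colon X\to Y$ acting by $h_*\cF=\{S\subseteq Y\mid h^{-1}S\in\cF\}$. The use of filters to analyse set functors goes back to Trnkov\'a~\cite{Trn71} and Koubek~\cite{Kou71}. We shall need just one invariant of a filter.

\begin{definition}
Let $\cW_\kappa$ be the filter on the ordinal $\kappa+1$ generated by the intervals $[\alpha,\kappa]$ for $\alpha<\kappa$. The \emph{spectrum} of a filter $\cF$ on $X$ is
\[\spec\cF=\{\kappa\mid h_*\cF=\cW_\kappa\text{ for some }h\colon X\to\kappa+1\}.\]
\end{definition}

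We write $\cW_\kappa\times\cW_\lambda$ for the filter generated by the rectangles $S\times S'$ with $S\in\cW_\kappa$ and $S'\in\cW_\lambda$.

\begin{lemma}\label{spectrum}
Let $\cF$ be a proper filter on a set $X$.
\begin{enumerate}
\item Every $\kappa\in\spec\cF$ satisfies $\kappa\le|X|$. Thus $\spec\cF$ is a set, and is empty if $X$ is finite.
\item $\spec h_*\cF\subseteq\spec\cF$ for every $h\colon X\to Y$.
\item $\spec\cW_\kappa=\{\kappa\}$ and $\spec(\cW_\kappa\times\cW_\lambda)=\{\kappa,\lambda\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_*\cF=\cW_\kappa$, then the image of $h$ belongs to $\cW_\kappa$, and so has cardinality $\kappa$. This gives (1), and (2) follows by composing functions.

For (3), the projections show that $\kappa$ and $\lambda$ lie in the spectrum of $\cF=\cW_\kappa\times\cW_\lambda$. Suppose that $h_*\cF=\cW_\nu$ with $\nu\notin\{\kappa,\lambda\}$. For each $\xi<\nu$, choose $\alpha_\xi<\kappa$ and $\beta_\xi<\lambda$ such that
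\[[\alpha_\xi,\kappa]\times[\beta_\xi,\lambda]\subseteq h^{-1}[\xi,\nu].\]
The $\alpha_\xi$ are bounded below $\kappa$ on a cofinal set of indices: if $\nu<\kappa$ they are bounded outright, and if $\nu>\kappa$ some value is taken cofinally often. Repeating the argument for the $\beta_\xi$ within this cofinal set, we find a single member of $\cF$ contained in $h^{-1}[\xi,\nu]$ for cofinally many $\xi$, and hence in $h^{-1}\{\nu\}$. But $\{\nu\}\notin\cW_\nu$, a contradiction. Finally, $\kappa\in\spec\cW_\kappa\subseteq\spec(\cW_\kappa\times\cW_\kappa)=\{\kappa\}$ by (2).
\end{proof}

We use the spectrum to attach labels to filters. The labels are drawn from a relational structure with a proper class of sorts.

\begin{definition}
A \emph{network} $M$ comprises a set $M_\kappa$ for each $\kappa$, and a relation $M_{\kappa\lambda}\subseteq M_\kappa\times M_\lambda$ for each $\kappa<\lambda$. A \emph{morphism of networks} $t\colon M\to N$ is a family of functions $t_\kappa\colon M_\kappa\to N_\kappa$ preserving the relations.

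The set functor $F_M$ sends $X$ to the set of pairs $(\cF,m)$ in which $\cF\in\Fil\,X$ and $m\in\prod_{\kappa\in\spec\cF}M_\kappa$ satisfies $(m_\kappa,m_\lambda)\in M_{\kappa\lambda}$ for all $\kappa<\lambda$ in $\spec\cF$. A function $h$ sends $(\cF,m)$ to $h_*\cF$, labelled by the restriction of $m$ to $\spec h_*\cF$. A morphism $t\colon M\to N$ induces the natural transformation
\[F_t\colon F_M\to F_N,\qquad(\cF,m)\mapsto\bigl(\cF,(t_\kappa m_\kappa)_{\kappa\in\spec\cF}\bigr).\]
\end{definition}

By Lemma~\ref{spectrum}(1), $F_MX$ is a set, and by Lemma~\ref{spectrum}(2) the action on functions is well defined.

\begin{lemma}\label{rigid}
For each network $M$, the projection $(\cF,m)\mapsto\cF$ is the only natural transformation $F_M\to\Fil$.
\end{lemma}

\begin{proof}
Let $\rho\colon F_M\to\Fil$ be natural. For finite $X$, we may identify both $F_MX$ and $\Fil\,X$ with the set of non-empty subsets of $X$. The only non-empty subset of a non-empty finite set $S$ that is fixed by all permutations is $S$ itself, so $\rho_S(S)=S$. By naturality with respect to inclusions, $\rho_X$ is the identity for all finite $X$.

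Now let $X$ be arbitrary, and let $\chi\colon X\to\{0,1\}$ be the characteristic function of a subset $S$. By naturality and the finite case, $\chi_*\rho(\cF,m)=\chi_*\cF$. Testing whether $\{1\}$ belongs to either side, we see that $S\in\rho(\cF,m)$ if and only if $S\in\cF$.
\end{proof}

\begin{proposition}\label{networks}
The functor $M\mapsto F_M$, from networks to set functors, is fully faithful.
\end{proposition}

\begin{proof}
Let $\tau\colon F_M\to F_N$ be natural. By Lemma~\ref{rigid}, $\tau$ leaves the underlying filter of each element unchanged. Since $\spec\cW_\kappa=\{\kappa\}$, its restriction to the elements over $\cW_\kappa$ is a function $t_\kappa\colon M_\kappa\to N_\kappa$. If $\tau$ is induced by a morphism of networks, this recovers that morphism, which proves faithfulness.

Suppose that $\tau(\cF,m)=(\cF,n)$ and $\kappa\in\spec\cF$. Choose $h$ with $h_*\cF=\cW_\kappa$. Naturality with respect to $h$ gives $\tau(\cW_\kappa,m_\kappa)=(\cW_\kappa,n_\kappa)$, so $n_\kappa=t_\kappa m_\kappa$. For $\kappa<\lambda$, the labellings of $\cW_\kappa\times\cW_\lambda$ in $F_M$ are precisely the elements of $M_{\kappa\lambda}$, by Lemma~\ref{spectrum}(3), and likewise for $N$. Hence $t_\kappa\times t_\lambda$ maps $M_{\kappa\lambda}$ into $N_{\kappa\lambda}$. Thus $t$ is a morphism of networks, and $\tau=F_t$.
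\end{proof}

It remains to see that networks are sufficiently expressive. Let $\Gamma$ be a directed graph with a class of vertices and a class of edges, loops and parallel edges being permitted. A \emph{diagram} $Y$ on $\Gamma$ comprises a set $Yv$ for each vertex $v$ and a function $Ye\colon Yv\to Yw$ for each edge $e\colon v\to w$. Morphisms of diagrams are families of functions commuting with the actions of the edges.

\begin{lemma}\label{diagrams}
The metacategory of diagrams on $\Gamma$ embeds fully into the metacategory of networks.
\end{lemma}

\begin{proof}
Introduce two symbols $e_0$ and $e_1$ for each edge $e$, and identify these symbols and the vertices with pairwise distinct infinite regular cardinals. Given $Y$, put $M_v=Yv$ for each vertex $v$. For each edge $e\colon v\to w$, put $M_{e_0}=Yv$ and $M_{e_1}=Yw$. Relate $M_v$ to $M_{e_0}$ by equality, $M_{e_0}$ to $M_{e_1}$ by the graph of $Ye$, and $M_{e_1}$ to $M_w$ by equality, transposing where the order of the cardinals requires it. No pair of cardinals has been used twice. Take the remaining sets to be singletons, and the remaining relations to be total.

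A morphism between the networks of $Y$ and $Y'$ is then a family $t$ such that $t_{e_0}=t_v$, $t_{e_1}=t_w$, and $t_w\circ Ye=Y'e\circ t_v$ for each $e\colon v\to w$. This is the same as a morphism $Y\to Y'$.
\end{proof}

A \emph{tower of categories} comprises a category $L_\alpha$ for each ordinal $\alpha$, and functors $r_{\beta\alpha}\colon L_\beta\to L_\alpha$ for $\alpha<\beta$, satisfying $r_{\beta\alpha}r_{\gamma\beta}=r_{\gamma\alpha}$. Its \emph{limit} is the metacategory whose objects and morphisms are the strictly compatible families of objects and of morphisms. We are ready for the first of our main results.

\begin{theorem}\label{main}
The following are equivalent for a metacategory $\cM$.
\begin{enumerate}
\item $\cM$ embeds fully into $[\Set,\Set]$.
\item $\cM$ embeds fully into $[K,L]$ for some categories $K$ and $L$.
\item $\cM$ embeds fully into the limit of a tower of categories.
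\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Longrightarrow$ (2) is trivial.

(2) $\Longrightarrow$ (3). Let $K_\alpha$ be the full subcategory of $K$ on the objects of rank less than $\alpha$. It is small, so $[K_\alpha,L]$ is a category. These categories form a tower under restriction, with limit $[K,L]$.

(3) $\Longrightarrow$ (1). Given a tower $(L_\alpha)$, define a graph $\Gamma$ whose vertices are the pairs $(\alpha,x)$ with $x$ an object of $L_\alpha$. It has an edge $(\alpha,y)\to(\alpha,x)$ for each morphism $x\to y$ of $L_\alpha$, and an edge $(\beta,x)\to(\alpha,r_{\beta\alpha}x)$ for each $\alpha<\beta$ and each object $x$ of $L_\beta$. An object $a=(a_\alpha)$ of the limit determines a diagram
\[Y_a(\alpha,x)=L_\alpha(x,a_\alpha),\]
on which edges of the first kind act by precomposition, and edges of the second kind by applying $r_{\beta\alpha}$.

By the Yoneda lemma, a family of functions $Y_a\to Y_b$ commuting with the edges of the first kind is given by postcomposition with unique morphisms $f_\alpha\colon a_\alpha\to b_\alpha$. It commutes with those of the second kind if and only if $r_{\beta\alpha}(f_\beta\circ k)=f_\alpha\circ r_{\beta\alpha}k$ for all $k\colon x\to a_\beta$. Considering $k=1_{a_\beta}$, this holds if and only if $r_{\beta\alpha}f_\beta=f_\alpha$. Hence $a\mapsto Y_a$ is fully faithful, and we conclude by Lemma~\ref{diagrams} and Proposition~\ref{networks}.
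\end{proof}

\begin{corollary}\label{every}
Every category embeds fully into $[\Set,\Set]$.
\end{corollary}

\begin{proof}
In Theorem~\ref{main}(2), let $K$ be the terminal category.
\end{proof}

For a single object, the theorem gives an intrinsic description of the possible symmetries of a set functor, extending the theorem of Barto and Zima to groups of arbitrary size.

\begin{corollary}\label{monoids}
A monoid, of arbitrary size, is isomorphic to the endomorphism monoid of a set functor if and only if it is the limit of an ordinal-indexed tower of small monoids. The same holds for groups, automorphism groups, and towers of small groups.
\end{corollary}

\begin{proof}
The endomorphism monoid of an object $(a_\alpha)$ in the limit of a tower is the limit of the small monoids $L_\alpha(a_\alpha,a_\alpha)$, and similarly for automorphism groups. Conversely, a tower of small monoids or groups is a tower of one-object categories. Both directions therefore follow from Theorem~\ref{main}.
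\end{proof}

\begin{example}
There are set functors $F_X$, one for each pointed topological space $X$, such that natural transformations $F_X\to F_Y$ correspond functorially to pointed homotopy classes of maps $X\to Y$. By \cite{Fre70} and Barto's theorem, they cannot all be accessible.
\end{example}

\begin{example}
Let $K$ be the discrete category on the class of all sets. Taking $L$ to be the two-element chain, we find that the collection of all classes, ordered by inclusion, embeds fully into $[\Set,\Set]$. Taking $L$ to be discrete on two objects, we obtain set functors, one for each class, among which the only natural transformations are identities.
\end{example}

\begin{remark}
Local smallness cannot be omitted from Corollary~\ref{every}. The finitely supported even permutations of a proper class form a simple group that is itself a proper class, so every homomorphism from it to a small group is trivial. By Corollary~\ref{monoids}, it acts trivially on any set functor on which it acts at all. In particular, the metacategory of classes admits no faithful functor to $[\Set,\Set]$.
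\end{remark}

\section{Partitions, contiguity, and the homotopy category of set functors}

We now turn to accessible functors. Write $Q$ for the set functor $X\mapsto X\times X$, with projections $\pi_0$ and $\pi_1$ and diagonal $\Delta$.

\begin{definition}\label{homotopy}
Let $\sigma,\tau\colon F\to G$ be natural transformations of set functors. A \emph{homotopy} from $\sigma$ to $\tau$ is a natural transformation $H\colon F\to GQ$ such that $G\pi_0\circ H=\sigma$ and $G\pi_1\circ H=\tau$. We call $\sigma$ and $\tau$ \emph{homotopic} if they are joined by a finite sequence of homotopies.
\end{definition}

The diagonal and the symmetry of $X\times X$ show that being homotopic is an equivalence relation. It is a congruence: given $\rho\colon F'\to F$ and $\rho'\colon G\to G'$, the composite $\rho'Q\circ H\circ\rho$ is a homotopy from $\rho'\sigma\rho$ to $\rho'\tau\rho$. We denote the quotient of $\Acc$ by $\Ho(\Acc)$.

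\begin{example}
If $G$ is constant, homotopic transformations into $G$ are equal. If $G$ preserves binary products, any two parallel transformations into $G$ are homotopic. If $G$ is the functor of finitely supported probability distributions, a homotopy from $\sigma$ to $\tau$ is a natural choice of coupling of $\sigma(x)$ with $\tau(x)$.
\end{example}

Our strategy is to identify homotopy, on a suitable full subcategory of $\Acc$, with a combinatorial relation modelled on the contiguity of simplicial maps~\cite[\S3.5]{Spa66}. Fix a set $\Pi=\{p_1,\dots,p_8\}$ of eight odd primes. For a set $A$, write $A_+=A\sqcup\{*\}$. We extend each function $f\colon B\to A$ to $B_+\to A_+$ by $f(*)=*$, and write $f^*\theta$ for the inverse image of an equivalence relation $\theta$ on $A_+$.

\begin{definition}
A \emph{partitioned set} is a non-empty set $A$ equipped, for each $p\in\Pi$, with a non-empty set $\Theta^A_p$ of equivalence relations on $A_+$ that is upward closed under inclusion. A \emph{morphism} $f\colon B\to A$ is a function such that $f^*\theta\in\Theta^B_p$ whenever $\theta\in\Theta^A_p$. This defines a category $\Part$. Morphisms $f,g\colon B\to A$ are \emph{contiguous} if $f^*\theta\cap g^*\theta\in\Theta^B_p$ for all $p\in\Pi$ and $\theta\in\Theta^A_p$.
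\end{definition}

The set functor associated to a partitioned set $A$ has two ingredients. The first is the device, due to Barto~\cite[\S3.2]{Bar19}, of imposing a commutativity equation on a representable functor. For $x,y\in X$, let $\langle x,y\rangle\colon A_+\to X$ send $*$ to $x$ and all of $A$ to $y$. Identify $\langle x,y\rangle$ with $\langle y,x\rangle$ for all $x,y$, making no other identifications, and write $[u]$ for the class of a function $u\colon A_+\to X$. These identifications are compatible with postcomposition. Each class has at most two elements, which have the same kernel and the same image.

The second ingredient keeps the eight families $\Theta_p^A$ apart. Say that a finitely supported probability distribution has \emph{level} $p\in\Pi$ if all its values are multiples of $1/p$ and it is not a Dirac distribution $\delta_x$. A distribution has at most one level, and a pushforward of a distribution of level $p$ either has level $p$ or is Dirac.

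\begin{definition}
For a partitioned set $A$, let $G_AX$ be the set of pairs $([u],\mu)$, where $u\colon A_+\to X$ is a function and $\mu$ is a distribution on $X$, such that either
\begin{enumerate}
\item $\mu$ is Dirac; or
\item $\mu$ has some level $p\in\Pi$, and $\ker u\in\Theta^A_p$.
\end{enumerate}
A function $h\colon X\to Y$ acts by $([u],\mu)\mapsto([hu],h_*\mu)$. A morphism $f\colon B\to A$ induces the natural transformation
\[G_f\colon G_A\to G_B,\qquad([u],\mu)\mapsto([uf],\mu).\]
\end{definition}

The action of $h$ is well defined because $\ker u\subseteq\ker hu$, and $G_f$ is well defined because $\langle x,y\rangle f=\langle x,y\rangle$ and $\ker uf=f^*\ker u$. The functor $G_A$ is accessible, since $([u],\mu)$ comes from the union of the image of $u$ and the support of $\mu$.

For $p\in\Pi$, write $X_p=X\sqcup\mathbb Z/p$, and let $\omega_p$ be the uniform distribution on the second summand. If $u\colon A_+\to X$ has $\ker u\in\Theta^A_p$, then $([u],\omega_p)\in G_AX_p$. Every element $([u],\mu)\in G_AX$ with $\mu$ of level $p$ is the image of $([u],\omega_p)$ under a retraction $X_p\to X$.

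\begin{proposition}\label{partitioned}
The functor $\Part\op\to\Acc$ sending $A$ to $G_A$ is fully faithful.
\end{proposition}

\begin{proof}
Let $\tau\colon G_A\to G_B$ be natural. Put $Z=A_+\sqcup\{z\}$, with inclusion $\iota\colon A_+\to Z$, and write
\[\tau([\iota],\delta_z)=([f],\mu),\]
where $f\colon B_+\to Z$ is a function and $\mu$ is a distribution on $Z$. For $u\colon A_+\to X$ and $y\in X$, let $u^y\colon Z\to X$ be the extension of $u$ sending $z$ to $y$. By naturality,
\begin{equation}\label{dirac}
\tau([u],\delta_y)=\bigl([u^yf],(u^y)_*\mu\bigr).
\end{equation}

Let $p\in\Pi$, and let $u\colon A_+\to X$ have $\ker u\in\Theta^A_p$; such a $u$ exists because $\Theta^A_p$ is non-empty. Write $\tau([u],\omega_p)=([v],\eta)$. The permutation $\gamma$ of $X_p$ that fixes $X$ pointwise and rotates $\mathbb Z/p$ by one step fixes $([u],\omega_p)$, and hence fixes $([v],\eta)$. Thus $\eta$ is constant on $\mathbb Z/p$. Moreover, $\gamma$ has odd order and permutes the at most two elements of $[v]$, so $\gamma v=v$. That is, $v$ takes values in $X$. Now collapse $\mathbb Z/p$ to a single point $y\notin X$. This sends $([u],\omega_p)$ to $([u],\delta_y)$, so comparison with \eqref{dirac} shows that $z$ is not in the image of $f$, and that
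\begin{equation}\label{uniform}
[v]=[uf],\qquad\eta(i)=\mu(z)/p\quad\text{for all }i\in\mathbb Z/p.
\end{equation}
When $p$ is the largest member of $\Pi$, every non-zero value of $\eta$ is at least $1/p$. Hence $\mu(z)\in\{0,1\}$.

Next, the element $([\langle0,1\rangle],\delta_2)$ of $G_A\{0,1,2\}$ is fixed by the transposition of $0$ and $1$. So too, therefore, is its image under $\tau$. By \eqref{dirac}, this image has the form $([w],\mu')$, where $w=\langle0,1\rangle f$ and $\mu'(2)=\mu(z)$. If $\mu(z)=0$, then $\mu'(0)=\mu'(1)=1/2$, which is impossible since the members of $\Pi$ are odd. Thus $\mu=\delta_z$.

Furthermore, $w$ takes values in $\{0,1\}$, so it differs from its transpose $1-w$, while $[w]=[1-w]$. Hence $w=\langle0,1\rangle$ or $w=\langle1,0\rangle$. In the first case, $f(*)=*$ and $f(B)\subseteq A$. In the second, $f=\langle a,*\rangle$ for some $a\in A$, and we replace $f$ by the other representative $\langle *,a\rangle$ of its class. Either way, $[f]$ contains exactly one function that extends a function $B\to A$, and we take $f$ to be this one.

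Since $\mu=\delta_z$, equations \eqref{dirac} and \eqref{uniform} now read
\[\tau([u],\delta_y)=([uf],\delta_y),\qquad\tau([u],\omega_p)=([uf],\omega_p),\]
the latter whenever $\ker u\in\Theta^A_p$. As $([uf],\omega_p)$ belongs to $G_BX_p$, we have $f^*\ker u\in\Theta^B_p$. Every equivalence relation is a kernel, so $f$ is a morphism of partitioned sets. The displayed elements generate $G_A$, so $\tau=G_f$. Finally, $f$ is unique with this property, because $G_f$ determines the class $[\iota f]$.
\end{proof}

\begin{lemma}\label{contiguity}
Let $f,g\colon B\to A$ be morphisms of partitioned sets. The following are equivalent.
\begin{enumerate}
\item There is a homotopy from $G_f$ to $G_g$.
\item $f$ and $g$ are contiguous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $\Longrightarrow$ (2). Let $H$ be a homotopy, let $\theta=\ker u\in\Theta^A_p$, and write $H([u],\omega_p)=([w],\eta)\in G_B(X_p\times X_p)$. Since $(\pi_0)_*\eta=\omega_p$, the distribution $\eta$ has level $p$, and so $\ker w\in\Theta^B_p$. Since $[\pi_0w]=[uf]$ and $[\pi_1w]=[ug]$, we have
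\[\ker w=\ker\pi_0w\cap\ker\pi_1w=f^*\theta\cap g^*\theta.\]

(2) $\Longrightarrow$ (1). Define $H([u],\mu)=([(uf,ug)],\Delta_*\mu)$. This is independent of the representative $u$, because for $u=\langle x,y\rangle$ we have $(uf,ug)=\langle(x,x),(y,y)\rangle$. If $\mu$ is Dirac, so is $\Delta_*\mu$. If $\mu$ has level $p$, then so does $\Delta_*\mu$, and the kernel $f^*\ker u\cap g^*\ker u$ of $(uf,ug)$ belongs to $\Theta^B_p$ by contiguity. Hence $H$ takes values in $G_BQ$. It is natural, and its projections are $G_f$ and $G_g$.
\end{proof}

A family $\Theta_p^B$ that is closed under binary intersections restricts the morphisms out of $B$, but places no restriction on their contiguity. We may therefore use seven of our families to control the morphisms, and the eighth to control the homotopies.

\begin{definition}
A \emph{complex} is an object $(V,\cO)$ of $\T$ together with a non-empty, downward closed family $\cK$ of subsets of $V$, called \emph{faces}. Faces may be infinite. A \emph{morphism of complexes} is a morphism of $\T$ under which the image of each face is a face. This defines a category $\Cx$. Parallel morphisms $\varphi$ and $\psi$ are \emph{contiguous} if $\varphi N\cup\psi N$ is a face for each face $N$.
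\end{definition}

\begin{lemma}\label{complexes}
There is a fully faithful functor $\Cx\to\Part\op$ that preserves and reflects contiguity.
\end{lemma}

\begin{proof}
Given a complex $(V,\cO,\cK)$, let $A_V=\mathcal PV\times\mathcal PV$, where $\mathcal P$ denotes the power set. We define equivalence relations on $(A_V)_+$. Let $\theta_1$, $\theta_2$, and $\theta_3$ be the kernels of the functions sending $(S,S')$ to $S$, to $S'$, and to $S\cap S'$ respectively. For $N\subseteq V$, let $\varepsilon_N$ be the kernel of $(S,S')\mapsto S\cap N$. In each of these, $*$ is related only to itself. Let $\theta_4$, $\theta_5$, and $\theta_6$ be the equivalence relations in which the class of $*$ consists of $*$ together with, respectively,
\[\{(S,S)\mid S\subseteq V\},\qquad\{(S,V\setminus S)\mid S\subseteq V\},\qquad\{(S,S)\mid S\in\cO\},\]
all other classes being singletons. We make $A_V$ a partitioned set by taking $\Theta_{p_i}$ to be the upward closure of
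\[\{\theta_i\}\quad(i\le6),\qquad\{\varepsilon_N\mid N\text{ finite}\}\quad(i=7),\qquad\{\varepsilon_N\mid N\in\cK\}\quad(i=8).\]

For complexes $V$ and $W$, a function $\varphi\colon V\to W$ induces $\hat\varphi=\varphi^{-1}\times\varphi^{-1}\colon A_W\to A_V$. This assignment is functorial and injective. We have
\begin{equation}\label{epsilon}
\hat\varphi^*\varepsilon_N=\varepsilon_{\varphi N},\qquad\varepsilon_N\cap\varepsilon_{N'}=\varepsilon_{N\cup N'},\qquad\varepsilon_{N'}\subseteq\varepsilon_N\iff N\subseteq N'.
\end{equation}
In particular, $\varepsilon_N\in\Theta_{p_8}$ if and only if $N$ is a face. The function $\hat\varphi$ always satisfies the condition for a morphism at $p_1,\dots,p_5$ and at $p_7$. It satisfies the condition at $p_6$ if and only if $\varphi$ is a morphism of $\T$, and at $p_8$ if and only if $\varphi$ sends faces to faces. We thus have a faithful functor.

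For fullness, it suffices to show that every morphism $f\colon A_W\to A_V$ has the form $\hat\varphi$. For $i\le6$, the condition at $p_i$ says that $f$ sends $\theta_i$-related elements to $\theta_i$-related elements. From $\theta_1$ and $\theta_2$, we find that $f=h\times h'$ for functions $h,h'\colon\mathcal PW\to\mathcal PV$, and from $\theta_4$ that $h=h'$. Since $(S,S')$ is $\theta_3$-related to $(S\cap S',S\cap S')$, the function $h$ preserves binary intersections. From $\theta_5$, it preserves complements. Hence $h$ is a Boolean homomorphism, and for each $v\in V$ the family $\{S\subseteq W\mid v\in hS\}$ is an ultrafilter. By the condition at $p_7$, there is a finite $N\subseteq W$ with $\varepsilon_N\subseteq f^*\varepsilon_{\{v\}}$, so membership of $S$ in this ultrafilter depends only on $S\cap N$. The ultrafilter therefore contains $N$, and is principal at some point $\varphi(v)$. Thus $h=\varphi^{-1}$ and $f=\hat\varphi$.

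Finally, $\Theta_{p_1},\dots,\Theta_{p_7}$ are closed under binary intersections, so contiguity of morphisms $\hat\varphi$ and $\hat\psi$ need be checked only at $p_8$. By \eqref{epsilon}, it holds there if and only if $\varphi N\cup\psi N$ is a face for each face $N$.
\end{proof}

The last step is to realise an arbitrary congruence by contiguity. Contiguity is tested on one face at a time, whereas a congruence need not admit any such test. We bridge the gap by adjoining, for any finitely many congruent morphisms, a new morphism that is contiguous to each of them.

\begin{lemma}\label{resolution}
For every category $K$, there are a category $D$, a full and bijective-on-objects functor $q\colon D\to K$, and a fully faithful functor $J\colon D\to\Cx$ with the following property. Parallel morphisms $\varphi,\psi$ of $D$ satisfy $q\varphi=q\psi$ if and only if $J\varphi$ and $J\psi$ are joined by a finite sequence of morphisms, each contiguous to the next.
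\end{lemma}

\begin{proof}
By Ku\v cera's theorem, there are a category $C$, a full and bijective-on-objects functor $q_0\colon C\to K$, and a faithful functor $U\colon C\to\Set$. Replacing each $Ua$ by the set of finite sequences in $Ua$, we may assume that $Ua$ is non-empty, and that for every finite set of morphisms $a\to b$ there is an $x\in Ua$ at which they take pairwise distinct values. We say that such an $x$ \emph{separates} them, and we abbreviate $(Uf)(x)$ to $fx$.

Let $D$ have the same objects as $C$. A morphism $\varphi\colon a\to b$ of $D$ is a non-empty finite subset of $C(a,b)$ on which $q_0$ is constant, and $q\varphi$ is this constant value. Composition is given by $\psi\varphi=\{gf\mid g\in\psi,\ f\in\varphi\}$. Then $q$ is a full and bijective-on-objects functor. If $\varphi\cap\psi\ne\varnothing$, then $q\varphi=q\psi$. Conversely, if $q\varphi=q\psi$, then $\varphi\cup\psi$ is a morphism that meets both. It therefore suffices to construct a fully faithful $J$ such that $J\varphi$ and $J\psi$ are contiguous if and only if $\varphi\cap\psi\ne\varnothing$.

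Define $P\colon D\to\Set$ by taking $Pa$ to be the set of non-empty finite subsets of $Ua$, and $(P\varphi)(s)=\{fx\mid f\in\varphi,\ x\in s\}$. Evaluating at $\{x\}$, where $x$ separates $\varphi\cup\psi$, shows that $P$ is faithful. Enlarge $D$ to a category $D'$ by adjoining two objects $\mathbf 1$ and $\mathbf 2$, with $P\mathbf 1=\{0\}$ and $P\mathbf 2=\{0,1\}$. The new non-identity morphisms are all functions $P\mathbf 1\to Pa$, $Pa\to P\mathbf 2$, and $P\mathbf 1\to P\mathbf 2$, for $a$ in $D$, composed as functions. Then $D$ is full in $D'$, and $D'$ is concretisable. By the theorem of Hedrl\'in--Ku\v cera, there is a fully faithful functor $E\colon D'\to\T$.

Regarding each $s\in Pa$ as a morphism $\mathbf 1\to a$, we obtain a subset $\im Es$ of $Ea$. For $x\in Ua$, put
\[N_x=\bigcup\{\im Es\mid s\in Pa,\ x\in s\}.\]
We claim that, for all $s\in Pa$,
\begin{equation}\label{star}
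\im Es\subseteq N_x\iff x\in s.
\end{equation}
The implication from right to left is immediate. For the converse, let $c,c'\colon a\to\mathbf 2$ be, respectively, the characteristic function of $\{t\in Pa\mid x\in t\}$ and the constant function $1$. Since $ct=c't$ whenever $x\in t$, the functions $Ec$ and $Ec'$ agree on $N_x$. If $\im Es\subseteq N_x$, then $E(cs)=E(c's)$, so $cs=c's$ by faithfulness, and $x\in s$.

Let $Ja$ be $Ea$, with a subset declared to be a face if it is contained in some $N_x$. For $\varphi\colon a\to b$ in $D$, the function $E\varphi$ maps $\im Es$ onto $\im E((P\varphi)(s))$, and hence maps $N_x$ into $N_{fx}$ for every $f\in\varphi$. Thus $J\varphi=E\varphi$ is a morphism of complexes, and $J$ is fully faithful because $E$ is. The same observation shows that $J\varphi$ and $J\psi$ are contiguous if there is some $f\in\varphi\cap\psi$.

Suppose conversely that $J\varphi$ and $J\psi$ are contiguous, and let $x$ separate $\varphi\cup\psi$. Since $\im E\{x\}$ is a face, there is a $y\in Ub$ such that
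\[\im E((P\varphi)\{x\})\cup\im E((P\psi)\{x\})\subseteq N_y.\]
By \eqref{star}, $y=fx=gx$ for some $f\in\varphi$ and $g\in\psi$. As $x$ separates $\varphi\cup\psi$, we have $f=g$, and so $\varphi\cap\psi\neq\varnothing$.
\end{proof}

Our second main result follows by composing the three embeddings.

\begin{theorem}\label{homotopy-main}
The category $\Ho(\Acc)$ is hyper-universal: every category embeds fully into it.
\end{theorem}

\begin{proof}
Given $K$, take $q\colon D\to K$ and $J$ as in Lemma~\ref{resolution}. By Lemma~\ref{complexes} and Proposition~\ref{partitioned}, the composite
\[D\xrightarrow{\ J\ }\Cx\longrightarrow\Part\op\longrightarrow\Acc\]
is fully faithful. In particular, every intermediate term of a sequence of homotopies between transformations in its image again lies in its image. By Lemmas \ref{contiguity}, \ref{complexes}, and \ref{resolution}, parallel morphisms $\varphi$ and $\psi$ of $D$ therefore have homotopic images if and only if $q\varphi=q\psi$. Since $q$ is full and bijective on objects, the composite $D\to\Acc\to\Ho(\Acc)$ factors through $q$ by a fully faithful functor $K\to\Ho(\Acc)$.
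\end{proof}

\begin{remark}
It follows from Theorem~\ref{homotopy-main} and \cite{Fre70} that $\Ho(\Acc)$ is not concretisable. In other words, no functor $\Acc\to\Set$ identifies exactly the homotopic transformations. By contrast, congruences such as agreement on all sets below a fixed cardinality are detected by set-valued functors, and so cannot have hyper-universal quotients.
\end{remark}

\begin{remark}
The third question of \cite[\S5]{Bar19} concerns minions with finite universes, and our constructions do not answer it. The functors $F_M$ all agree on finite sets, while $G_A$ takes finite values on finite sets only when $A$ is finite.
\end{remark}

\end{document}
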